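\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}

\def\d{\mathrm{d}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
{\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Breadth-first height processes and Processor-Sharing]{Breadth-first height processes of Crump--Mode--Jagers forests: The Processor-Sharing queue with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schertzer and Simatos described three universality classes of Crump--Mode--Jagers forests by exploring them depth first. We explore them in order of birth, and show that the limiting height process is then a deterministic function of a marked Lukasiewicz path. A single equation covers the three classes, and no independence is needed. We use it to obtain the heavy traffic limit of the Processor-Sharing queue for every service distribution in the domain of attraction of a stable law of index $\gamma\in(1,2)$. The limit is the process conjectured by Lambert, Simatos and Zwart, for renewal as well as Poisson arrivals, and it is a function of the limiting workload. The convergence is locally uniform if and only if the interarrival times satisfy a tail condition with the conjugate exponent $\gamma/(\gamma-1)$.
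\end{abstract}

\maketitle

\section{Introduction}

In a Crump--Mode--Jagers (CMJ) forest, every individual carries a life length $V$ and a finite point measure $\cP$ on $(0,V]$, which lists the ages at which it gives birth. Once individuals have been put in some order, the forest gives rise to two sequences:
\begin{itemize}
\item the Lukasiewicz path, whose increments are the numbers $|\cP|-1$;
\item the chronological height process, which lists the birth times.
\end{itemize}
Scaling limits of the first are usually easy to obtain. The problem is to deduce those of the second.

\subsection{Two explorations}

For the depth-first order, Schertzer and Simatos found conditions under which a critical forest behaves like a Galton--Watson forest~\cite{SS1}, like a Bellman--Harris forest~\cite{SS2}, or like a binary, homogeneous forest, in which $\cP$ is a Poisson process stopped at $V$~\cite{SS3}. In the last case they show, for $V$ of infinite variance, that each individual's Poisson process can be replaced by a renewal process. Their proofs use ladder processes, and so require independent individuals.

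Here we use the breadth-first order, that is, the order of birth. The height process is then the inverse of the number of births. For Galton--Watson forests, it is recovered from the Lukasiewicz path by Lamperti's time change, whose continuity can be studied path by path~\cite{Helland,CPU}. Our first result, Theorem~\ref{thm:lamperti}, is such a transformation for general life histories. It is deterministic, so it applies to populations which do not have the branching property.

\subsection{The Processor-Sharing queue}

The population of this kind that we have in mind is the Processor-Sharing (PS) queue, whose server divides its unit capacity equally between the customers present. If time is measured by the service given to each customer, a busy period with Poisson arrivals becomes a binary, homogeneous CMJ process~\cite{KY}. With renewal arrivals, all individuals share one renewal process and the branching property is lost.

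For service times with slightly more than four moments, the heavy traffic limit was found by Gromoll~\cite{Gromoll}: the queue length becomes proportional to the workload. Lambert, Simatos and Zwart~\cite{LSZ} treated Poisson arrivals under a second moment assumption. When the variance is infinite, queue length and workload have different orders of magnitude. It is conjectured in the introduction of~\cite{LSZ} that the limit is then built from a reflected L\'evy process, by replacing each excursion with the Lamperti transform of its local time.

Lambert and Simatos~\cite{LS}, who describe the problem as long-standing, considered Poisson arrivals and the particular law $\P(V>x)=(1+x)^{-\gamma}$. They proved that long busy periods converge, which identifies the possible limit of the queue length but does not give its existence. In the same setting, Xu~\cite{Xu} obtained a stochastic equation for the limit of the queue stopped when it empties. The problem is among the open questions of Zwart~\cite{Zwart}. We know of no earlier limit theorem for the whole queue length process with infinite variance, and of none with non-Poisson arrivals.

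\subsection{The infinite variance limit}

Our main result, Theorem~\ref{thm:main}, proves the conjecture for every service distribution attracted to a stable law of index $\gamma\in(1,2)$, and extends it to renewal arrivals. It also shows two facts which the conjecture did not predict. First, the limiting queue length is a deterministic function of the past of the workload. Second, the interarrival distribution has no effect on the limit, but decides whether the convergence is uniform.

Theorem~\ref{thm:lamperti} identifies the limit, and rests on a maximum principle. Related time-change equations, with independent driving noise, arise for limits of Hawkes processes; see~\cite{AAS} for weak existence and~\cite{Zitkovic} for a uniqueness result. For tightness we invert a renewal equation with martingale noise, as is done in~\cite{JR,Xu}. We perform the inversion one dyadic scale at a time, which requires no pointwise information on the renewal density, and we estimate all busy periods at once.

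\subsection{Organization of the paper}

The two theorems are stated in Section~\ref{sec:statement}. Section~\ref{sec:models} explains how forests and queues fit in the framework of the first one. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs.

\section{Statement of main results}\label{sec:statement}

\subsection{General notation}

C\`adl\`ag functions are given the Skorohod $J_1$ topology, $\Delta f(t)$ is the jump of $f$ at $t$, and $\Rightarrow$ is convergence in law. Intervals may be reduced to a point, and $|J|$ is the length of $J$. We write $*$ for convolution, $\hat f(\xi)=\int e^{-i\xi x}f(x)\d x$, and $o_\P(x_p)$ for a quantity whose ratio to $x_p$ vanishes in probability.

\subsection{Populations}

Fix $\zeta\in(0,\infty)$. A \emph{population} on $[0,\zeta]$ consists of a c\`adl\`ag function $X\geq0$, a finite measure $\Lambda$ on $[0,\zeta]\times(0,\infty)$ and a left-continuous non-decreasing function $H$ such that, with $T(y)=\max\{t:H(t)\leq y\}$,
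\begin{equation}\label{eq:balance}
\Lambda\{(u,r):H(u)\leq y<H(u)+r\}\
\begin{cases}=X(T(y))&\text{if }H(0)\leq y<H(\zeta),\\ \leq X(\zeta)&\text{if }y\geq H(\zeta).\end{cases}
\end{equation}
One should think of $H(u)$ as the birth time of the individual of rank $u$, of $\Lambda(\d u,\d r)$ as the number of its children born at age $r$, and of $X$ as the Lukasiewicz path. Then~\eqref{eq:balance} counts in two ways the births which are pending at time $y$. We set
\[ M(\d u,\d r)=(r\wedge1)\Lambda(\d u,\d r)\quad\text{and}\quad m(t)=M([0,t]\times[0,\infty)). \]

In a scaling limit, $\Lambda$ may become infinite and part of $M$ may move to $r=0$. A \emph{limiting input} is thus a triple $(X,\kappa,\Lambda)$, with $X\geq0$ c\`adl\`ag and $\kappa$ a measure on $[0,\zeta]$, such that $M=\kappa\otimes\delta_0+(r\wedge1)\Lambda$ is finite; $m$ is defined as before. A \emph{solution} is a continuous, strictly increasing function $H:(0,\zeta)\to\R$ such that, as measures on $(0,\zeta)$,
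\begin{equation}\label{eq:main}
X\,\d H=\kappa+F_H\,\d H,\quad\text{where }F_H(t)=\Lambda\{(u,r):u\leq t,\ r>H(t)-H(u)\}.
\end{equation}
Here $H(0)$ stands for $H(0+)\in[-\infty,\infty)$.

\begin{assumption}{D}
The limiting input satisfies the following conditions.
\begin{enumerate}[label=\textnormal{(D\arabic*)}]
\item $X$ has no negative jump, and $X(t-)>0$ for $0<t<\zeta$.
\item For every non-empty open interval $J\subset(0,\zeta)$, either $\kappa(J)>0$ or $\Lambda(J\times(0,\infty))=\infty$.
\item $\Lambda(\d u,\d r)=\omega(\d u)\Lambda_u(\d r)$ for some measure $\omega$, where each tail $\overline\Lambda_u(r)=\Lambda_u((r,\infty))$, $r>0$, is finite, and is strictly decreasing as long as it is positive.
\item One of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\int_{[0,\zeta/2]}\d m/X_*<\infty$, where $X_*(t)=\inf_{[t,\zeta/2]}X$;
\item $X(0)=m(0)=0$, and for every $R>0$ there is $t_0>0$ such that $\Lambda([0,t_0]\times(R,\infty))=0$.
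\end{enumerate}
\end{enumerate}
\end{assumption}

Condition D4(a) follows from D1 when $X(0)>0$.

\begin{theorem}\label{thm:lamperti}
Let $(X_p,\Lambda_p,H_p)$ be populations, and $(X,\kappa,\Lambda)$ a limiting input satisfying Assumption~D. Assume that $M_p\to M$ weakly and that $(X_p,m_p)\to(X,m)$ as $\R^2$-valued c\`adl\`ag functions. Then~\eqref{eq:main} has a solution $H$, unique up to an additive constant, and
\[ H_p(t)-H_p(s)\to H(t)-H(s) \]
locally uniformly in $s,t\in(0,\zeta)$. If $X(0)>0$, this holds locally uniformly in $[0,\zeta)$.
\end{theorem}

\subsection{Assumptions on the queue}

Customer $i\geq1$ arrives at time $a_i$ and requires an amount $V_i>0$ of service. The arrival times are distinct, and the queue is empty before $a_1$. Let $Q(t)$ be the number of customers present, $W(t)$ the sum of their residual requirements, and
\[ H(t)=\int_0^t\frac{1_{\{Q(u)>0\}}}{Q(u)}\,\d u. \]
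Customer $i$ leaves when $H$ reaches $H(a_i)+V_i$. We consider a sequence of such queues, indexed by $p$. Given $b_p>0$, we let $q_p=p/b_p$ and
\[ W_p(t)=\frac{W(pt)}{b_p},\qquad H_p(t)=\frac{H(pt)}{b_p},\qquad Q_p(t)=\frac{Q(pt)}{q_p}. \]
Let $\mu_p(t)$ be the measure with an atom of mass $1/q_p$ at the (unscaled) residual requirement of each customer present at time $pt$.

\begin{assumption}{A}
The sequences $(V_i)$ and $(\tau_i)$ are independent, and consist of i.i.d.\ copies of positive variables $V$ and $\tau$ with mean $1$. Moreover:
\begin{itemize}
\item[\textnormal{(V)}] $\P(V>x)$ is regularly varying with index $-\gamma$, where $\gamma\in(1,2)$, and $p\P(V>b_p)\to1$;
\item[\textnormal{(R)}] $\E(\tau^\beta)<\infty$ for some $\beta\in(\gamma,2)$;
\item[\textnormal{(C)}] in the $p$th queue, $a_1=0$ and $a_{i+1}-a_i=\tau_i/\lambda_p$, where $q_p(1-\lambda_p)\to\theta\in\R$.
\end{itemize}
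\end{assumption}

Condition R says that service times are the dominant source of fluctuations. Let $Y$ be the L\'evy process with no Gaussian part, L\'evy measure $\gamma x^{-\gamma-1}\d x$ on $(0,\infty)$ and $\E(Y(1))=-\theta$, and let $W_\infty(t)=Y(t)-\inf_{[0,t]}Y$. Finally, let $\nu(\d x)=\P(V>x)\d x$ on $(0,\infty)$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let Assumption~A hold. Almost surely, on each excursion interval $(g,d)$ of $W_\infty$ there is a continuous, strictly increasing function $H_\infty$, unique up to an additive constant, such that
\begin{equation}\label{eq:PS}
W_\infty(t)=\sum_{g<u\leq t}\big(\Delta W_\infty(u)-H_\infty(t)+H_\infty(u)\big)^+\quad\text{for $\d H_\infty$-almost every }t.
\end{equation}
There is a unique continuous function $Q_\infty$ on $[0,\infty)$ such that $\d t=Q_\infty\,\d H_\infty$ on all these intervals. Moreover:
\begin{enumerate}[label=\textnormal{(\roman*)}]
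\item $(W_p,Q_p)\Rightarrow(W_\infty,Q_\infty)$, where the second coordinate has the topology of convergence in Lebesgue measure on bounded intervals.
\item $Q_p$ converges in law in the Skorohod topology if and only if
\begin{equation}\tag{T}\label{eq:T}
p\,\P(\tau>q_p)\to0.
\end{equation}
In this case \textnormal{(i)} holds with the locally uniform topology on the second coordinate, and for every $L>0$ and every bounded Lipschitz function $f$,
\[ \sup_{t\leq L}\Big|\int f\,\d\mu_p(t)-Q_p(t)\int f\,\d\nu\Big|\Rightarrow0. \]
\item If $\theta\geq0$, then $Q_\infty$ has the law of the process $Q^\sharp$ defined as follows. It vanishes outside the excursion intervals of $W_\infty$. If the excursion on $(g,d)$ has occupation density $(l(y),y\geq0)$, then $Q^\sharp(g+\int_0^yl)=l(y)$.
\end{enumerate}
\end{theorem}

The process $Q^\sharp$ is the one proposed in~\cite{LSZ}.

\begin{remark}
Poisson arrivals satisfy~\eqref{eq:T}. If $\P(V>x)\sim Cx^{-\gamma}$, then~\eqref{eq:T} reads $\P(\tau>x)=o(x^{-\gamma/(\gamma-1)})$, so a finite variance for $\tau$ is not enough. The reason is that a pause of length $q_p\ll b_p$ in the arrivals is invisible in the workload, but lets a positive fraction of the customers leave.
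\end{remark}

\begin{remark}
By (iii), solving~\eqref{eq:PS} for an excursion gives, in law, the increasing rearrangement of that excursion. This is a stable counterpart of Jeulin's identity~\cite{Jeulin}, according to which the increasing rearrangement of a Brownian excursion $e$ has the law of $t\mapsto\int_0^t\d u/(2e(u))$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns a fixed service distribution with $\gamma<2$. For triangular arrays and dependent inputs, we only obtain the convergence of $H_p$ (Proposition~\ref{prop:PS}). When~\eqref{eq:T} fails, we make no claim about convergence at fixed times.
\end{remark}

\subsection{Example showing the role of Condition~D3}

Let $\zeta=1/2$, let $\Gamma$ be a continuous distribution function whose support is a Cantor set in $(0,\zeta)$, and let $\varrho(t)$ be the distance from $t$ to this set. Take $X=1+\varrho$, $\kappa=\varrho(t)\d t$ and $\Lambda=\delta_{(0,1)}$. Conditions D1, D2 and D4 hold. For every $c\in[0,1/2]$, the function $H(t)=t+c\Gamma(t)$ has $F_H=1$ and solves~\eqref{eq:main}. Thus uniqueness can fail without D3.

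\section{Two models}\label{sec:models}

Relation~\eqref{eq:balance} is preserved by increasing homeomorphic changes of the variable $t$, by multiplying $X$ and $\Lambda$ by a constant, and by multiplying $H$ and the ages $r$ by a constant.

\medskip\noindent{\bf Model 1 (CMJ forests).} Consider any forest with $n$ ancestors born at time $0$, and label the individuals $1,2,\ldots$ in order of birth. For $\zeta$ at most the number of individuals, let
\[ X(t)=n+\sum_{1\leq i\leq t}(|\cP_i|-1),\qquad\Lambda=\sum_{1\leq i\leq\zeta}\delta_i\otimes\cP_i, \]
and let $H(t)$ be the birth time of individual $\lceil t\rceil$, with $H(0)=0$. The number $X(k)$ counts the ancestors and the children of $1,\ldots,k$ whose label exceeds $k$. This gives~\eqref{eq:balance}.

Theorem~\ref{thm:lamperti} therefore reduces the convergence of the height process to that of sums of functions of the life histories, whatever their joint law. The three mechanisms studied in~\cite{SS1,SS2,SS3} correspond to three forms of~\eqref{eq:main}, all compatible with D3.
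\begin{description}
\item[Galton--Watson] $\Lambda=0$ and $\kappa=c\,\d t$. Then $\d H=c\,\d t/X$, which is Lamperti's time change.
\item[Bellman--Harris, finite variance] $\kappa=0$ and $\Lambda=\d u\otimes\alpha r^{-\alpha-1}\d r$ with $\alpha\in(0,1)$. Then $X(t)=\int_0^t(H(t)-H(u))^{-\alpha}\d u$.
\item[Binary, homogeneous] $\kappa=0$ and $\Lambda=\sum_u\delta_u\otimes1_{\{r\leq\Delta X(u)\}}\d r$. This gives~\eqref{eq:PS}.
\end{description}

\medskip\noindent{\bf Model 2 (PS queues).} In any PS queue,
\[ W(t)=\sum_{a_i\leq t}\big(V_i-H(t)+H(a_i)\big)^+. \]
Hence $(W_p,\Lambda_p,H_p)$ is a population, where $\Lambda_p=\sum_i\delta_{a_i/p}\otimes1_{\{r\leq V_i/b_p\}}\d r$. This remains true with simultaneous arrivals. Let $U_p(t)=\frac12\sum_{a_i\leq pt}(V_i/b_p)^2$. The next result is deterministic and does not use Assumption~A. Paths are set to $0$ at time $0-$.

\begin{proposition}\label{prop:PS}
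Assume that $(W_p,U_p)\to(X,U)$ as $\R^2$-valued c\`adl\`ag functions on $[0,\infty)$, and that $X$ has no negative jump. Let $\kappa$ be the diffuse part of $\d U$. Assume that every non-empty open interval either has positive $\kappa$-measure or carries non-summable jumps of $X$. Then on each component $(g,d)$ of the open set $\{t>0:X(t-)>0\}$, the increments of $H_p$ converge locally uniformly to those of the unique, up to a constant, continuous and strictly increasing solution of
\[ X(t)\,\d H(t)=\kappa(\d t)+\sum_{g\leq u\leq t}\big(\Delta X(u)-H(t)+H(u)\big)^+\,\d H(t). \]
\end{proposition}

\begin{proof}
After time changes tending to the identity, the convergence is locally uniform. In particular $\Delta U=\frac12(\Delta X)^2$. Fix $\zeta\in(g,d)$ and restrict the queue to $[g,\zeta]$, regarding the customers present at $g-$ as arriving at $g$ with their residual requirements. They contribute to $M_p$ a mass at most $W_p(g-)\to X(g-)=0$.

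Let $\Lambda=\sum_{g\leq u\leq\zeta}\delta_u\otimes1_{\{r\leq\Delta X(u)\}}\d r$, and let $\delta\in(0,1)$ not be the size of a jump of $X$. For large $p$, the customers of rescaled size larger than $\delta$ arrive at the finitely many times when $\Delta X>\delta$, and their sizes converge. The other customers contribute to $M_p$ a measure carried by $\{r\leq\delta\}$, whose first marginal is their contribution to $\d U_p$. The distribution function of this marginal converges uniformly to that of $\kappa+\frac12\sum_{\Delta X(u)\leq\delta}\Delta X(u)^2\delta_u$. Hence $m_p\to m$ uniformly, and letting $\delta\to0$ shows that $M_p\to M$.

Conditions D1--D3 are clear. If $X(g)>0$ then D4(a) holds. Otherwise D4(b) holds, by right-continuity of $X$. We conclude with Theorem~\ref{thm:lamperti}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lamperti}}\label{sec:proof1}

Assumption~D is in force in this section.

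\subsection{Uniqueness}

\begin{lemma}\label{lemma:apriori}
If $H$ is a solution, then $F_H\leq X$ everywhere on $(0,\zeta)$. Under \textnormal{D4(a)}, $H(0)$ is finite.
\end{lemma}

\begin{proof}
The inequality holds $\d H$-almost everywhere, hence on a dense set. If $t_n\downarrow t$ in this set, Fatou's lemma gives $F_H(t)\leq\liminf F_H(t_n)\leq X(t)$.

Suppose that $H(0)=-\infty$. Given $t<\zeta/2$, choose $t'$ with $H(t)-H(t')=1$. For $v\in(t',t]$, a pair $(u,r)$ contributes at most $r\wedge1$ to $\int_{t'}^vF_H\,\d H$, and contributes nothing unless $0<u\leq v$. So $\int_{t'}^vX\,\d H\leq m(v)-m(0)$. Since $1/X_*$ is non-increasing,
\[ 1\leq\int_{t'}^t\frac{X\,\d H}{X_*}\leq\int_{(0,t]}\frac{\d m}{X_*}. \]
For small $t$ this contradicts D4(a).
\end{proof}

\begin{lemma}\label{lemma:comparison}
Let $H,\tilde H$ be two solutions which vanish at some $t_0\in[0,\zeta)$, and let $R\geq0$ satisfy $\Lambda([0,t_0)\times(R,\infty))=0$. Then $H\leq\tilde H+R$ on $[t_0,\zeta)$.
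\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, let $D=H-(1+\varepsilon)\tilde H$, and consider the set of strict records
\[ A=\{t\in(t_0,\zeta):D(t)>R\text{ and }D(t)>D(u)\text{ for all }u\in[t_0,t)\}. \]
Let $t\in A$. For $u\in[t_0,t)$ we have
\begin{equation}\label{eq:record}
H(t)-H(u)>(1+\varepsilon)(\tilde H(t)-\tilde H(u)).
\end{equation}
For $u<t_0$ we have $H(t)-H(u)>R$, so these $u$ do not contribute to $F_H(t)$. Therefore $F_H(t)\leq F_{\tilde H}(t)\leq X(t)$. By D3, the first inequality is strict if $F_{\tilde H}(t)>0$ and $m$ is continuous at $t$.

Let $u\uparrow t$ in~\eqref{eq:record}. Lebesgue's differentiation theorem, applied with $H+\tilde H$ as time parameter, gives $(1+\varepsilon)\d\tilde H\leq\d H$ on $A$. Thus, as measures on $A$,
\[ (X-F_H)\,\d H=\kappa=(X-F_{\tilde H})\,\d\tilde H\leq\frac1{1+\varepsilon}(X-F_H)\,\d H. \]
Hence $F_H=F_{\tilde H}=X>0$ at $\d H$-almost every point of $A$. As we saw, this is only possible at the countably many jumps of $m$. So $A$ is null for $\d H$ and for $\d\tilde H$, and $D(A)$ has Lebesgue measure zero.

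If $\sup_{[t_0,\zeta)}D>R$, then $A$ contains the first passage time of $D$ after $t_0$ at each level strictly between $R$ and this supremum, a contradiction. So $D\leq R$ on $[t_0,\zeta)$, and we let $\varepsilon\to0$.
\end{proof}

Under D4(a), uniqueness follows by taking $t_0=R=0$. Under D4(b), for every $R>0$ and all small $t_0$, the difference of two solutions stays within $R$ of a constant on $[t_0,\zeta)$. It is therefore constant.

\subsection{Convergence}

After time changes tending to the identity, $X_p\to X$ and $m_p\to m$ uniformly. Normalize $H_p$ by $H_p(\zeta/2)=0$. By Helly's theorem, every subsequence has a further subsequence along which $H_p$ converges pointwise to a non-decreasing $H:[0,\zeta]\to[-\infty,\infty]$. We show that $H$ is a solution, and that it is finite and continuous at $0$ if $X(0)>0$. By uniqueness and monotonicity, this proves the theorem. Let $f_p(y)$ be the left-hand side of~\eqref{eq:balance} for the $p$th population.

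\subsubsection{Finiteness} Let $[s,t]\subset(0,\zeta)$, where $s=0$ is allowed if $X(0)>0$. For some $c>0$ and all large $p$ we have $X_p\geq c$ on $[s,t]$. Let $x_p=H_p(t)-H_p(s)$. Integrating $f_p$ from $H_p(s)$ to $H_p(t)$ gives, if $x_p\geq1$ and $R\geq1$,
\[ c\,x_p\leq\int(r\wedge x_p)\,\d\Lambda_p\leq R\,m_p(\zeta)+x_pM_p\{r>R\}. \]
Since $(M_p)$ is tight, $(x_p)$ is bounded.

\subsubsection{Limit of $f_p$} For every closed interval $J$, the mass of $M_p$ on $J\times[0,\infty)$ converges to that of $M$. By the portmanteau theorem, the restrictions to this set converge weakly. Moreover, all of $\d m$ but a mass $\varepsilon$ is carried by finitely many disjoint closed intervals on which $\arctan H$ oscillates by less than $\varepsilon$. On these intervals, monotonicity gives $|\arctan H_p-\arctan H|<2\varepsilon$ for large $p$. It follows that
\[ \int\Phi(H_p(u),r)\,M_p(\d u,\d r)\to\int\Phi(H(u),r)\,M(\d u,\d r) \]
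for every bounded continuous $\Phi$ on $[-\infty,\infty]\times[0,\infty)$. Given $\phi$ continuous with compact support, we take $\Phi(h,r)=(r\wedge1)^{-1}\int_h^{h+r}\phi$, extended by $\Phi(h,0)=\phi(h)$ and $\Phi(\pm\infty,r)=0$. We obtain the vague convergence on $\R$
\begin{equation}\label{eq:vague}
f_p(y)\,\d y\to\kappa\circ H^{-1}(\d y)+f(y)\,\d y,\qquad f(y)=\Lambda\{H(u)\leq y<H(u)+r\}.
\end{equation}
Since $f_p\leq\sup X_p$, the limit has a bounded density.

\subsubsection{Strict monotonicity} Suppose that $H=y_0$ on a non-empty open interval $J$. The limit in~\eqref{eq:vague} has no atom, so $\kappa(J)=0$. By D2, $f(y)\geq\Lambda(J\times(y-y_0,\infty))\to\infty$ as $y\downarrow y_0$. This contradicts the bound on the density.

\subsubsection{Continuity} Let $t\in(0,\zeta)$. If $H(t-)<y<H(t)$, then $T_p(y)\to t$ with $T_p(y)<t$, so $f_p(y)\to X(t-)$. If $H(t)<y<H(t+)$, then $T_p(y)\to t$ with $T_p(y)\geq t$, so $f_p(y)\to X(t)$. The latter also applies to $t=0$ when $X(0)>0$.

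Suppose that one of these two open intervals of values of $y$ is non-empty, and call it $J$. As $H$ takes no value in $J$, \eqref{eq:vague} shows that $f$ is almost everywhere equal to a positive constant on $J$. But on $J$,
\[ f(y)=\int_{\{u:\,H(u)\leq\inf J\}}\overline\Lambda_u(y-H(u))\,\omega(\d u), \]
which by D3 cannot take the same value in $(0,\infty)$ twice. So $H$ is continuous.

\subsubsection{The equation} We now know that $T_p(H(t))\to t$ for $t\in(0,\zeta)$, so that $f_p(H(t))\to X(t)$ at every continuity point of $X$. The change of variables $y=H(t)$ in~\eqref{eq:vague} gives~\eqref{eq:main}. If $X(0)=0$, the value $H(0)$ plays no role here, because D4 forces $m(0)=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof2}

Assumption~A is in force in this section. We write $b,q,\lambda$ for $b_p,q_p,\lambda_p$, and take $p$ large. The facts on regular variation that we use (Karamata's theorem, Potter's bounds, asymptotic inverses) are in~\cite[Chapter 1]{BGT}.

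\subsection{Preliminary results}

\subsubsection{Convergence of the input}\label{sub:input}

The walk $b^{-1}\sum_{i\leq pt}(V_i-1)$ converges to $Y(t)+\theta t$. The sums $b^{-2}\sum_{i\leq pt}V_i^2$ converge jointly with it to $\sum_{u\leq t}\Delta Y(u)^2$, since $\limsup_p pb^{-2}\E(V^2;V\leq\delta b)=O(\delta^{2-\gamma})$. By the Marcinkiewicz--Zygmund law of large numbers and $p^{1/\beta}=o(b)$, the number of arrivals by time $pt$ is $pt-\theta bt+o_\P(b)$, locally uniformly. So the net input $b^{-1}(\sum_{a_i\leq pt}V_i-pt)$ converges to $Y$. By continuity of reflection we get, jointly,
\begin{equation}\label{eq:input}
(W_p,U_p)\Rightarrow\Big(W_\infty,\ \tfrac12\textstyle\sum_{u\leq\,\cdot}\Delta W_\infty(u)^2\Big).
\end{equation}

The process $Y$ has unbounded variation. We use the following standard consequences~\cite[Chapters IV, VI, VII]{Bertoin}. The jumps of $W_\infty$ are not summable on any open interval, and none starts from $0$. The zero set of $W_\infty$ is perfect and Lebesgue-null, and it is the set of points of decrease of the running infimum of $Y$.

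Proposition~\ref{prop:PS} now gives the existence and uniqueness of $H_\infty$. The $p$th queue is a function of $W_p$, so on any probability space where~\eqref{eq:input} holds almost surely, the increments of $H_p$ converge to those of $H_\infty$ inside each excursion interval.

\subsubsection{The renewal kernel}

Let
\[ \ell(x)=\E(V(V\wedge x))\quad\text{and}\quad w(x)=x/\ell(x). \]
These functions are non-decreasing and regularly varying, with indices $2-\gamma$ and $\gamma-1$, and $w(b)/q$ has a limit in $(0,\infty)$. Sums over $s$ are always over $s\in\{1,2,4,\ldots\}$. Let $c=(\gamma-1)/8$. Potter's bounds give $w(s)/q\leq C(s/b)^{4c}$ for $1\leq s\leq b$. Hence, for $\rho\geq1/c$ and $\delta\leq1$,
\begin{equation}\label{eq:sum1}
\sum_{s\leq\delta b}\Big(\frac bs\Big)^{1/\rho}\Big(\frac{w(s)}q\Big)^{1/2}+\sum_{s\leq\delta b}\frac{w(s)}q\leq C\delta^c.
\end{equation}
Also, for each $r\in(\gamma,2]$ there is $c_r>0$ such that
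\begin{equation}\label{eq:sum2}
\sum_{s\leq b}\frac{s^{1/r}}{\ell(s)}\leq q^{1-1/r}p^{-c_r}.
\end{equation}
Indeed, the sum is $b^{(1/r+\gamma-2)^++o(1)}$, while $(\gamma-1)(1-1/r)$ is positive and exceeds $1/r+\gamma-2$ by $1-\gamma/r$.

For a function $\chi$, let $\chi_s(x)=\chi(x/s)/s$. The Fourier estimates in the next proof are of the kind used by Shea and Wainger~\cite{SW}.

\begin{lemma}\label{lemma:kernel}
Let $\chi$ be smooth, with compact support in $(0,\infty)$ and $\int\chi=0$. For $s\geq1$ let $k=\chi_s*\sum_{n\geq0}\nu^{*n}$. Then $k$ vanishes on $(-\infty,0]$, $k-k*\nu=\chi_s$, and
\[ \int\big(|k|+s|k'|+s^2|k''|\big)\leq Cw(s), \]
where $C$ depends only on $\chi$ and the law of $V$.
\end{lemma}

\begin{proof}
Only the bound needs a proof. For $\xi\neq0$ we have $\Theta(\xi):=1/(1-\hat\nu(\xi))=i\xi/\psi(\xi)$, where $\psi(\xi)=\E(e^{-i\xi V}-1+i\xi V)$. Since $(1-\cos x)+(x-\sin x)\geq C^{-1}(x^2\wedge x)$ for $x\geq0$, we have $|\psi(\xi)|\geq C^{-1}\xi^2\ell(1/|\xi|)$. Also $|\psi'(\xi)|\leq2|\xi|\ell(1/|\xi|)$. Therefore
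\[ |\Theta(\xi)|+|\xi\Theta'(\xi)|\leq Cw(1/|\xi|). \]

For $j\leq2$ let $g_j(\xi)=(i\xi)^j\hat\chi(\xi)\Theta(\xi/s)/w(s)$. Potter's bounds give $w(s/|\xi|)\leq Cw(s)(1+|\xi|^{-\gamma/2})$. As $\hat\chi(0)=0$, we get $|g_j(\xi)/\xi|+|g_j'(\xi)|\leq C|\xi|^{-\gamma/2}$ near $0$, and rapid decay at infinity, uniformly in $s$. So $g_j$ is absolutely continuous, and $g_j,g_j'$ are bounded in $L^r$ for $1<r<2/\gamma$. Let $\check g_j$ be the inverse Fourier transform of $g_j$. By the Hausdorff--Young inequality, $(1+|x|)\check g_j$ is bounded in $L^{r/(r-1)}$. By H\"older's inequality, $\check g_j$ is bounded in $L^1$.

Thus the function $\tilde k$ with Fourier transform $\hat\chi(s\xi)\Theta(\xi)$ satisfies the desired bound. It is continuous, vanishes at infinity and solves $\tilde k=\chi_s+\tilde k*\nu$. Iterating, and noting that $\tilde k*\nu^{*n}\to0$ pointwise, we find $\tilde k=k$.
\end{proof}

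\subsection{Decomposition of the queue length}\label{sub:decomposition}

Fix an integer $L\geq2$ and $K\in\{1,2,\ldots,\infty\}$. Let
\[ t^*=Lp\wedge\inf\{t:Q(t)>Kq\},\qquad I=\{i:a_i<t^*\},\qquad h_i=H(a_i). \]
For an interval $J\subset[0,Lp]$ let $e(J)=\#\{i:a_i\in J\}-\lambda|J|$, and let $\Omega(x)=\sup_{|J|\leq x}|e(J)|$. The function $\Omega$ is subadditive.

We identify a busy period $B$ with its set of customers, and consider those which start by time $t^*$. Let $y_B=H(t^*)$ if $B$ is in progress at time $t^*$, and $y_B=\infty$ otherwise. Define on $\R$
\[ N_B=\sum_{i\in B}\delta_{h_i},\qquad Z_B=\sum_{i\in B}1_{[h_i,h_i+V_i)},\qquad G_B(y)=N_B((-\infty,y])-\lambda\int_{-\infty}^yZ_B. \]
During $B$ we have $Q=Z_B\circ H$. For $y'<y\leq y_B$, the times of $B$ at which $H\in(y',y]$ form an interval $J$ with
\begin{equation}\label{eq:J}
|J|=\int_{y'}^yZ_B\quad\text{and}\quad G_B(y)-G_B(y')=e(J).
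\end{equation}
We drop the index $B$ to denote the whole family, and use the norms
\[ \|f\|_r=\Big(\sum_B\int_{-\infty}^{y_B}|f_B|^r\Big)^{1/r},\qquad\|f\|_\infty=\sup_B\sup_{y\leq y_B}|f_B(y)|. \]
Thus $\|Z\|_1\leq Lp$ and $\|Z\|_\infty\leq Kq+1$. All the kernels below vanish on $(-\infty,0)$, so Young's inequality holds for these norms.

Let $\chi,s,k$ be as in Lemma~\ref{lemma:kernel}, with $s\leq b$ an integer. Consider the centered variables and their sums
\[ \xi_i(x)=\int_0^{V_i}k(x-r)\,\d r-k*\nu(x),\qquad\cM_B(y)=\sum_{i\in B\cap I}\xi_i(y-h_i). \]
On $(-\infty,y_B]$ we have $k*Z_B=(k-\chi_s)*N_B+\cM_B$, because customers of $B\setminus I$ have $h_i\geq y_B$. Also $(k-\chi_s)'*G_B=(k-\chi_s)*(N_B-\lambda Z_B)$. Combining these gives
\begin{equation}\label{eq:decomposition}
\lambda\,\chi_s*Z=\cA+\cM-\cD,\quad\text{where }\cA=(k*\nu)'*G\text{ and }\cD=(1-\lambda)\,k*Z.
\end{equation}
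The three terms come from the arrivals, the service times and the drift.

\begin{lemma}\label{lemma:AD}
Let $O_{s,B}(y)=\sup_{0\leq x\leq s}|G_B(y)-G_B(y-x)|$. For $r\in[1,\infty]$,
\[ \|\cA\|_r\leq\frac C{\ell(s)}\|O_s\|_r\quad\text{and}\quad\|\cD\|_r\leq\frac{Cw(s)}q\|Z\|_r. \]
\end{lemma}

\begin{proof}
Let $\overline G=s^{-1}1_{[0,s]}*G$. Then $|G-\overline G|\leq O_s$, $|\overline G'|\leq O_s/s$, and $\cA=(k'*\nu)*(G-\overline G)+(k*\nu)*\overline G'$. Both bounds now follow from Young's inequality and Lemma~\ref{lemma:kernel}.
\end{proof}

\begin{lemma}\label{lemma:M}
We have $\E(\|\cM\|_2^2)\leq Cpw(s)$. If $K<\infty$ and $\rho\geq2$, then
\[ \E\big(\|\cM\|_\infty^\rho;\,\Omega(q)\leq q\big)^{1/\rho}\leq CKq\Big(\frac bs\Big)^{1/\rho}\Big(\frac{w(s)}q\Big)^{1/2}, \]
where $C$ does not depend on $p$, $s$ or $K$.
\end{lemma}

\begin{proof}
Condition on the arrival times, and index busy periods by their rank, with $\cM_B=0$ if $B\cap I$ is empty. The variable $h_i$, the rank of the busy period of $i$ and the event $\{i\in I\}$ are determined by $V_1,\ldots,V_{i-1}$. So for fixed $B$ and $y$, the sum defining $\cM_B(y)$ is a martingale in $i$.

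Write $w=w(s)$. We have $\int|k|\leq Cw$ and $\sup|k|\leq Cw/s$. Hence $|\xi_i|\leq Cw$, and
\begin{equation}\label{eq:variance}
v(x):=\E(\xi_1(x)^2)\leq\frac{Cw}s\,\E\Big((V\wedge s)\int_0^V|k(x-r)|\,\d r\Big).
\end{equation}
Integrating gives $\int v\leq Cw^2\ell(s)/s=Cw$. As $\E(\#I)\leq Cp$, the first claim follows.

Assume now that $\Omega(q)\leq q$. Then $\#I\leq Cp$. By~\eqref{eq:J}, an interval of length $s$ contains at most $3Kqs$ of the points $h_i$, $i\in B\cap I$. On such an interval, $|k|$ is bounded by the integral of $|k|/s+|k'|$. Hence $\sum_{i\in B\cap I}|k(y-h_i)|\leq CKqw$ for all $y\in\R$, and~\eqref{eq:variance} yields
\[ \sum_{i\in B\cap I}v(y-h_i)\leq CKqw. \]

By the Burkholder--Rosenthal inequality~\cite[Theorem 21.1]{Burkholder}, the $\rho$th absolute moment of a martingale is at most a constant times the sum of the $(\rho/2)$th moment of its predictable bracket and of the $\rho$th absolute moments of its increments. Since $\xi_i^2\leq Cqw$, we obtain
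\[ \E|\cM_B(y)|^\rho\leq C(Kqw)^{\rho/2-1}\,\E\sum_{i\in B\cap I}v(y-h_i). \]
Integrating over $y$ and summing over $B$ gives
\[ \E\sum_B\int_\R|\cM_B|^\rho\leq C(Kqw)^{\rho/2-1}pw\leq Cb\,(Kqw)^{\rho/2}. \]
So far we have only used $\int(|k|+s|k'|)\leq Cw$. The same bound therefore holds for $s\cM_B'$, which is obtained by replacing $k$ with $sk'$. We conclude with the Sobolev inequality $\sup|f|^\rho\leq Cs^{-1}\int(|f|^\rho+|sf'|^\rho)$.
\end{proof}

Fix a smooth probability density $\varphi$ with support in $(0,1)$. For $\eta,\delta\in(0,1)$, let $\sigma$ be the largest power of $2$ not exceeding $\delta b$. Then
\begin{equation}\label{eq:telescope}
\varphi_\eta-\varphi_\sigma=(\varphi_\eta-\varphi)+\sum_{s<\sigma}(\varphi-\varphi_2)_s,
\end{equation}
and~\eqref{eq:decomposition} applies to each term. For the first one we take $s=1$. Its constants depend on $\eta$, but this is harmless: in all the estimates below, the scale $s=1$ has a vanishing contribution as $p\to\infty$.

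\subsection{Tightness under Condition~(T)}\label{sub:tightness}

In this subsection we assume~\eqref{eq:T}.

\begin{lemma}\label{lemma:Omega}
We have $\sum_{s\leq b}\Omega(qs)/\ell(s)=o_\P(q)$. In particular $\Omega(q)=o_\P(q)$.
\end{lemma}

\begin{proof}
Let $\pi$ be an asymptotic inverse of $p\mapsto q_p$. It is regularly varying with index $\gamma/(\gamma-1)>2$, and~\eqref{eq:T} gives $\P(\tau>x)=o(1/\pi(x))$. Hence $\E(\tau^2)<\infty$ and $\E((\tau-q)^+)=o(1/q)$. For $\rho>\gamma/(\gamma-1)$, Karamata's theorem gives $p\,\E((\tau\wedge q)^\rho)=o(q^\rho)$.

With probability tending to $1$, we have $a_{2Lp}>Lp$ and $\tau_i\leq q$ for all $i\leq2Lp$. Let $S(x)$ be the maximum of $|\sum(\tau_i\wedge q-1)|$ over blocks of at most $x$ consecutive indices in $\{1,\ldots,2Lp\}$. For $1\leq x\leq4p$, each such block lies in one of $O(p/x)$ fixed blocks of length $O(x)$. Doob's and Rosenthal's inequalities then give, uniformly in $x$,
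\[ \E(S(x)^\rho)^{1/\rho}\leq o(x/q)+Cx^{1/2}p^{1/\rho}+o(q). \]
Take $\rho>1/c_2$ as well. By~\eqref{eq:sum1}, \eqref{eq:sum2} and $\sum_s1/\ell(s)<\infty$, we get
\[ \sum_{s\leq b}S(4qs)/\ell(s)=o_\P(q). \]

In particular, with probability tending to $1$, we have $S(4qs)\leq2sS(4q)\leq qs/2$ for all $s$. Then an interval $J$ with $|J|\leq qs$ contains a number $n\leq\lceil2qs\rceil$ of arrivals. Since $\lambda|J|$ lies between a sum of $(n-1)^+$ consecutive $\tau_i$ and a sum of at most $n+1$ of them, $|e(J)|\leq S(4qs)+1$. The result follows.
\end{proof}

\begin{proposition}\label{prop:tight}
The sequence $(Q_p)$ is tight, and its limit points are continuous.
\end{proposition}

\begin{proof}
Let $K<\infty$. By~\eqref{eq:J}, $\|O_s\|_\infty\leq K\Omega(qs)$. Summing the bounds of Lemmas~\ref{lemma:AD} and~\ref{lemma:M} over the terms of~\eqref{eq:telescope}, and using~\eqref{eq:sum1} and Lemma~\ref{lemma:Omega}, we get
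\begin{equation}\label{eq:middle}
\|\varphi_\eta*Z-\varphi_\sigma*Z\|_\infty\leq KqR_p+o_\P(q),\qquad\E(R_p)\leq C\delta^c,
\end{equation}
for some $R_p\geq0$, with $C$ independent of $K,\eta,\delta$. Since $\|Z\|_1\leq Lp$, we also have
\begin{equation}\label{eq:large}
\|\varphi_\sigma*Z\|_\infty\leq\frac{Cq}\delta\quad\text{and}\quad\|(\varphi_\sigma*Z)'\|_\infty\leq\frac{Cq}{\delta^2b}.
\end{equation}
Finally, $Z_B$ increases only through arrivals. By~\eqref{eq:J}, over an interval of length at most $\eta$ below $y_B$, it increases by at most $\epsilon_p:=2\eta Kq+K\Omega(q)$. Therefore
\begin{equation}\label{eq:small}
\varphi_\eta*Z_B(y+\eta)-\epsilon_p\leq Z_B(y)\leq\varphi_\eta*Z_B(y)+\epsilon_p,
\end{equation}
where the first inequality holds for $y+\eta\leq y_B$ and the second for $y\leq y_B$.

\emph{Removing the stopping.} If $t^*<Lp$, then $Z_B(y_B)>Kq$ for some $B$. Take $\eta=1/8$ and $K\geq4C/\delta$. The three displays then force $R_p\geq1/2-o_\P(1)$, so $\limsup_p\P(t^*<Lp)\leq4C\delta^c$. As $\delta$ is arbitrary, this upper limit vanishes as $K\to\infty$.

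\emph{Oscillations of $Z$.} Let $\varepsilon>0$, and fix $K$ with $\limsup_p\P(t^*<Lp)<\varepsilon$. By the three displays, for all $B$ and all $y,y'\leq y_B-1$ with $|y-y'|\leq\delta^3b$,
\begin{equation}\label{eq:modulus}
|Z_B(y)-Z_B(y')|\leq q\big(2KR_p+4\eta K+C\delta+o_\P(1)\big).
\end{equation}
Choose $\eta$ and $\delta$ small. For large $p$, with probability at least $1-2\varepsilon$, we have $t^*=Lp$ and the right-hand side is at most $\varepsilon q$. We work on this event.

\emph{Oscillations of $Q$.} Every time $u\leq(L-1)p$ in a busy period $B$ satisfies $H(u)\leq y_B-1$, since $p/(Kq)\geq1$. Let $t,t'\leq(L-1)p$ with $|t-t'|<\varepsilon\delta^3p$. Suppose that one of $Q(t),Q(t')$ exceeds $2\varepsilon q$, say $Q(t)$, and move from $t$ towards $t'$. As long as $H$ has moved by less than $\delta^3b$, the bound~\eqref{eq:modulus} shows that we stay in the same busy period, with $Q>\varepsilon q$. So $H$ moves at speed less than $1/(\varepsilon q)$, and we reach $t'$ before it has moved by $\delta^3b$. In all cases $|Q(t)-Q(t')|\leq2\varepsilon q$. Since $Q_p(0)\to0$ and $L$ is arbitrary, the proof is complete.
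\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Existence of $Q_\infty$ and sufficiency of \textnormal{(T)}}

Assume~\eqref{eq:T}. By Proposition~\ref{prop:tight} and Skorohod's representation, we may suppose that, along a subsequence, \eqref{eq:input} holds almost surely and $Q_p$ converges locally uniformly to a continuous function $Q_\infty$. On a compact subinterval of an excursion interval, we have $\d t=Q_p\,\d H_p$ for large $p$, and $\d H_p\to\d H_\infty$ weakly by Section~\ref{sub:input}. Hence $\d t=Q_\infty\,\d H_\infty$.

Since $H_\infty$ is strictly increasing and the union of the excursion intervals is dense, at most one continuous function satisfies this relation. So $Q_\infty$ is a function of $W_\infty$, and the whole sequence $(W_p,Q_p)$ converges. The relation also shows that $Q_\infty(t)>0$ for almost every $t$. The law of $W_\infty$ does not depend on that of $\tau$, and exponential variables satisfy~\eqref{eq:T}. Thus $Q_\infty$ is well defined under Assumption~A alone.

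We turn to $\mu_p$, still under~\eqref{eq:T}. We may work on $\{t^*=Lp\}$ with $K$ large. Let $f:\R\to[0,1]$ be Lipschitz and vanish on $(-\infty,0]$, and fix $\eta\in(0,1)$ and an integer $j\geq0$. For $t\leq(L-1)p$ in a busy period $B$, the customers of $B$ with $H(t)-h_i\in[j\eta,(j+1)\eta)$ form a block of consecutive indices. By~\eqref{eq:J} and~\eqref{eq:modulus}, its size is $\eta Q(t)+o_\P(q)$, uniformly in $t$. Apply Hoeffding's inequality and a union bound to the $O(p^2)$ blocks of size at most $3Kq$ in $\{1,\ldots,2Lp\}$. As $q$ grows polynomially, the sum of $f(V_i-j\eta)$ over our block is $\eta Q(t)\E f(V-j\eta)+o_\P(q)$, uniformly in $t$.

The residual requirements in this block are within $\eta$ of $(V_i-j\eta)^+$, and $\int_0^\infty\E f(V-x)\,\d x=\int f\,\d\nu$. Summing over $j<A/\eta$, then letting $\eta\to0$ and $A\to\infty$, we get
\[ \int f\,\d\mu_p(t)\geq Q_p(t)\int f\,\d\nu-o_\P(1),\quad\text{uniformly in }t\leq L-1. \]
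Approximation from below extends this to every Lipschitz $f:(0,\infty)\to[0,1]$. Since $\mu_p(t)$ has mass $Q_p(t)$, applying it to $1-f$ gives the reverse inequality.

\subsubsection{Proof of \textnormal{(i)}}

We no longer assume~\eqref{eq:T}, and use Section~\ref{sub:decomposition} with $K=\infty$. Let $\Gamma$ be the supremum of $\sum_n|e(J_n)|^\beta$ over finite families of disjoint intervals in $[0,Lp]$. We claim that $\Gamma/(p\log^\beta p)$ is bounded in probability.

We may assume that $a_{2Lp}>Lp$. Intervals containing no arrival contribute at most $\sum_{i\leq2Lp}\tau_i^\beta$ in total. If the arrivals in $J$ are $a_j,\ldots,a_{j'}$, then $e(J)$ differs from $\sum_{i=j}^{j'}(1-\tau_i)$ by at most $\tau_{j-1}+\tau_{j'}$, with $\tau_0=0$. Each block of indices is a disjoint union of $O(\log p)$ dyadic blocks. By H\"older's inequality,
\[ \Gamma\leq C\sum_{i\leq2Lp}\tau_i^\beta+C(\log p)^{\beta-1}\sum_D\Big|\sum_{i\in D}(\tau_i-1)\Big|^\beta, \]
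where $D$ ranges over the dyadic blocks in $\{1,\ldots,2Lp\}$. By the von Bahr--Esseen inequality, the term indexed by $D$ has mean at most $C\#D$. This proves the claim.

For fixed $x$, the windows $(x+(j-1)s,x+js]$ correspond through~\eqref{eq:J} to disjoint time intervals as $j$ and $B$ vary. Integrating over $x\in(0,s)$ gives $\|O_s\|_\beta^\beta\leq s\Gamma$. We now sum~\eqref{eq:decomposition} over the terms of~\eqref{eq:telescope}. By Lemmas~\ref{lemma:AD} and~\ref{lemma:M}, together with~\eqref{eq:sum1} and~\eqref{eq:sum2},
\[ \Big\|\sum\cA\Big\|_\beta=o_\P(qb^{1/\beta}),\qquad\E\Big\|\sum\cM\Big\|_2\leq C\delta^cqb^{1/2},\qquad\Big\|\sum\cD\Big\|_1\leq C\delta^cqb \]
for large $p$. Each customer adds at most $2$ to the total variation of $Z$, so we also have $\E\|Z-\varphi_\eta*Z\|_1\leq C\eta\,qb$. Take $\eta=\delta$. Markov's inequality gives, for every $\varepsilon>0$,
\begin{equation}\label{eq:measure}
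\lim_{\delta\to0}\limsup_p\P\Big(\sum_B\mathrm{Leb}\{y\leq y_B:|Z_B-\varphi_\sigma*Z_B|(y)>\varepsilon q\}>\varepsilon b\Big)=0.
\end{equation}

Suppose that~\eqref{eq:input} holds almost surely. Fix $0<t_1<t_2<L$, and work on the event that $[t_1,t_2]$ lies in an excursion interval. For $p\leq\infty$ let $T_p$ be the inverse of $H_p-H_p(t_1)$, and let $z_p=Q_p\circ T_p$. Let $x=H_\infty(t_2)-H_\infty(t_1)$. On a neighborhood of $[0,x]$, $T_p$ is a primitive of $z_p$ for large $p$, $T_p\to T_\infty$ uniformly, and $T_\infty$ is a primitive of the continuous function $z_\infty$. Consequently
\[ \lim_{\delta\to0}\limsup_p\,\sup_{[0,x]}|\varphi_{\sigma/b}*z_p-z_\infty|=0. \]
On this neighborhood, $z_p$ is a rescaled piece of some $Z_B$. By~\eqref{eq:measure}, $z_p\to z_\infty$ in measure on $[0,x]$, in probability. Since the integrals converge, Scheff\'e's lemma upgrades this to convergence in $L^1$. Hence, in probability,
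\[ \int_{t_1}^{T_p(x)}(|Q_p-Q_\infty|\wedge1)\,\d t=\int_0^x(|z_p-Q_\infty\circ T_p|\wedge1)\,z_p\,\d y\to0. \]
We have $T_p(x)\to t_2$, and the excursion intervals cover almost every time. This proves (i).

\subsubsection{Necessity of \textnormal{(T)}}

Suppose that $Q_p$ converges in law in the Skorohod topology. By (i) the limit is $Q_\infty$, which is continuous and almost everywhere positive. Suppose also that $p\P(\tau>q)\geq\alpha>0$ along a subsequence, and let $\alpha'=(1-e^{-\alpha/3})/2$. Choose $\varepsilon>0$ such that $\{t\leq1:Q_\infty(t)>2\varepsilon\}$ has measure larger than $3/4$ with probability larger than $1-\alpha'$. Then choose $\delta\in(0,1/2)$ with $\P(V\leq\delta/\varepsilon)<1/8$.

Let $J_i=(a_i,a_i+\delta q]$. Call $i$ \emph{good} if, in the queue fed by customers $1,\ldots,i$ only, at least $\delta q/2$ customers leave during $J_i$. For large $p$, with probability at least $1-\alpha'$, at least $p/2$ indices $i\leq p$ have the following properties:
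\begin{itemize}
\item on $J_i$ we have $Q\geq\varepsilon q$ and $|Q-Q(a_i)|\leq\delta q/8$;
\item at least $7\delta q/8$ customers arrive in $J_i$, and at most $\delta q/4$ of those who do have a requirement at most $\delta/\varepsilon$.
\end{itemize}
Indeed, the first property follows from the convergence of $Q_p$ and $\max_{i\leq p}|a_i-i|=o_\P(p)$. The second holds for all but $o_\P(p)$ indices, by the weak law of large numbers and Markov's inequality.

For such an $i$, there are at least $3\delta q/4$ departures in $J_i$, and $H$ increases by at most $\delta/\varepsilon$ on $J_i$. So at least $\delta q/2$ of the departing customers are among $1,\ldots,i$. Removing later arrivals only makes them leave earlier, so $i$ is good.

Whether $i$ is good depends only on the requirements and on $\tau_1,\ldots,\tau_{i-1}$. Declare all $i>p$ to be good as well. The variables $\tau_i$ at successive good indices are then i.i.d.\ copies of $\tau$. One of the first $\lfloor p/2\rfloor$ of them exceeds $q$ with probability at least $2\alpha'$. So with probability at least $\alpha'$, some good $i\leq p$ has no arrival in $J_i$. Then $Q_p$ drops by at least $\delta/2$ in a time $\delta/b\to0$, which contradicts the continuity of the limit. This completes the proof of (ii).

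\subsubsection{Proof of \textnormal{(iii)}}

We may take Poisson arrivals with $\lambda=1-\theta/q\leq1$. Busy periods are then i.i.d.\ and independent of the idle periods. We use two known facts, both recalled in~\cite[Section 3]{LSZ}. First, $Z_B$ shifted to start at $0$ is a binary, homogeneous CMJ process with birth rate $\lambda$, life length $V$ and one ancestor~\cite{KY}. Second, the occupation density of the workload over a busy period has this same law~\cite{Lambert}.

For $p\leq\infty$, let $W_p^\uparrow$ be obtained by rearranging each excursion of $W_p$ in increasing order. On a busy period, $H_p$ and $W_p^\uparrow$ are, up to shifts, the inverses of the primitives of the rescaled $Z_B$ and of the occupation density. Hence, for finite $p$, the family
\begin{equation}\label{eq:family}
\big(1_{\{[s,t]\text{ lies in an excursion interval of }W_p\}}\,(H_p(t)-H_p(s)),\ 0<s<t\big)
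\end{equation}
keeps the same law if $H_p$ is replaced by $W_p^\uparrow$.

Suppose that the convergences of Section~\ref{sub:input} hold almost surely, and fix $s<t$. If $W_\infty$ vanishes in $(s,t)$, then the running infimum of $Y$ decreases there, so the $p$th queue idles in $(ps,pt)$ for large $p$. Otherwise, almost surely, $[s,t]$ lies in an excursion interval $(g,d)$. The running infimum decreases immediately before $g$ and immediately after $d$, so the endpoints of the rescaled busy period containing $[s,t]$ converge to $g$ and $d$. The occupation measures of these excursions then converge weakly. The support of the limit is an interval, as $W_\infty$ has no negative jump, so the rearrangements converge on $(g,d)$. The identity in law for~\eqref{eq:family} therefore holds for $p=\infty$.

The local times of $Y$ are jointly continuous (see~\cite[Section 2]{LS}). So on each excursion interval, $Q^\sharp$ is the continuous function with $\d t=Q^\sharp\,\d W_\infty^\uparrow$. Thus $Q_\infty$ and $Q^\sharp$, restricted to the excursion intervals, have the same law jointly with these intervals. In particular $Q_\infty$ tends to $0$ at the right endpoint of each interval. These endpoints are dense in the zero set of $W_\infty$, so $Q_\infty$ vanishes on this set, as does $Q^\sharp$. This completes the proof of Theorem~\ref{thm:main}. \qed

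\end{document}
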